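\documentclass[11pt]{article}

\usepackage{fullpage, amsmath, amsthm, amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\herdisctwo}{herdisc_2}
\DeclareMathOperator{\herdisc}{herdisc_\infty}
\DeclareMathOperator{\disctwo}{disc_2}
\DeclareMathOperator{\tr}{tr}

\newtheorem{innercustomthm}{Restatement of Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newtheorem{innercustomcor}{Restatement of Corollary}
\newenvironment{customcor}[1]
  {\renewcommand\theinnercustomcor{#1}\innercustomcor}
  {\endinnercustomcor}

\title{Hereditary L2 Guarantees without Volumes or Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
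A coloring of an $m \times n$ matrix $A$ is a vector $x \in \{-1,+1\}^n$, and its $\ell_2$-discrepancy is $\|Ax\|_2/\sqrt{m}$. Larsen [STACS'19] showed how to find, in $O((m+n)n^2)$ time, a coloring whose $\ell_2$-discrepancy is at most $O(\sqrt{\lg n})$ times the hereditary $\ell_2$-discrepancy of $A$. His proof passes through linear discrepancy, a volume estimate, a determinant bound and an eigenvalue bound, and ends with a partial coloring procedure built on eigendecompositions.

We give a short, self-contained proof of the same theorem that needs none of these steps. An average over random signs shows that among any $k$ columns, one is close to the span of the others. Moving along this approximate linear dependency colors one element at a small cost, and the costs form a harmonic sum. The algorithm is deterministic and consists of one matrix inversion followed by $n$ rank-one updates. Larsen's eigenvalue and determinant inequalities follow as a by-product.
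\end{abstract}

\section{Introduction}
\label{sec:intro}
Discrepancy minimization asks for a split of the columns of a real $m \times n$ matrix $A$ into two groups with nearly equal sums. When $A$ is the incidence matrix of a set system, this amounts to two-coloring the elements so that every set is nearly balanced. We refer to the monograph of Bansal and Nikolov~\cite{BN} for background. The $\ell_2$-discrepancy of a coloring $x \in \{-1,+1\}^n$ is $\disctwo(A,x) := \|Ax\|_2/\sqrt{m}$. For $T \subseteq [n]$, let $A_T$ consist of the columns of $A$ indexed by $T$, and put
$$
h(A) := \max_{T \subseteq [n]} \ \min_{y \in \{-1,+1\}^T} \|A_T y\|_2 .
$$
The \emph{hereditary} $\ell_2$-discrepancy is $\herdisctwo(A) := h(A)/\sqrt{m}$. We mostly work with $h$, as it involves no normalization. Note that deleting columns cannot increase $h$. Replacing $\|\cdot\|_2$ by $\|\cdot\|_\infty$ in the definition of $h(A)$ gives $\herdisc(A)$, which is at least $\herdisctwo(A)$.

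\paragraph{Constructive Discrepancy Minimization.}
Approximating the discrepancy of the best coloring is NP-hard~\cite{CNN}, which makes hereditary discrepancy the natural benchmark for algorithms. Bansal~\cite{bansal} used semidefinite programming to get within a logarithmic factor of $\herdisc(A)$. For the Euclidean norm, Larsen~\cite{larsen} got within a factor $O(\sqrt{\lg n})$ of $\herdisctwo(A)$ in $O((m+n)n^2)$ time. This is the theorem we reprove. Later, Dadush et al.~\cite{DNTT} obtained a factor $O(\lg n)$ for arbitrary norms from a volumetric lower bound, and Larsen~\cite{larsenFast} gave a fast $\ell_\infty$ algorithm that builds on the eigenvalue bounds of~\cite{larsen}.

\paragraph{Our Results Overview.}
Suppose we hold a fractional coloring $x \in [-1,1]^n$ with $k$ coordinates still undecided. If the corresponding $k$ columns are linearly dependent, we can move $x$ along the dependency until another coordinate reaches $\pm 1$, and $Ax$ does not change. This is the method of Beck and Fiala~\cite{BF}.

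We show that an \emph{approximate} dependency always exists: one of the $k$ columns is within distance $2h(A)/\sqrt{k}$ of the span of the others. In other words, there is a vector $v$ supported on the undecided coordinates with some entry equal to $1$ and $\|Av\|_2^2 \leq 4h(A)^2/k$. Because of that entry, a step $tv$ that stays inside the cube has $|t| \leq 2$. With the right sign, the step raises $\|Ax\|_2^2$ by at most $16h(A)^2/k$. Summing over $k = n,\dots,1$ gives $O(h(A)^2 \lg n)$.

\paragraph{Previous Hereditary Discrepancy Bounds.}
The classical lower bound, due to Lov\'asz, Spencer and Vesztergombi~\cite{LSV}, is in terms of subdeterminants. Bounds in terms of eigenvalues were given by Chazelle and Lvov~\cite{CL} and by Matou\v{s}ek, Nikolov and Talwar~\cite{MNT}. Larsen needed the following sharper ones, which we state for comparison only.

\begin{theorem}[Larsen~\cite{larsen}]
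\label{thm:larsen}
If $A$ is $m \times n$, the eigenvalues of $A^TA$ are $\lambda_1 \geq \cdots \geq \lambda_n$, and $1 \leq k \leq \min\{m,n\}$, then
$$
\herdisctwo(A) \geq \sqrt{\frac{n}{8\pi e m}}\det(A^TA)^{1/2n}, \quad
\herdisctwo(A) \geq \frac{k}{e}\sqrt{\frac{\lambda_k}{8\pi mn}}, \quad
\herdisc(A) \geq \frac{k}{2e}\sqrt{\frac{\lambda_k}{mn}}.
$$
\end{theorem}

He proves the first inequality by bounding linear discrepancy by hereditary discrepancy, as in~\cite{LSV}, and comparing the volume of a cube with that of an ellipsoid. The second follows by selecting a submatrix through symmetric functions of the eigenvalues. His algorithm then works in phases, each of which computes an eigendecomposition and colors half of the remaining elements while staying orthogonal to the top eigenvectors. We know of no shorter route to his guarantee in the literature.

\paragraph{Our Results.}
We replace this chain of bounds by one inequality, proved directly from the definition of $h$.

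\begin{theorem}
\label{thm:trace}
If $C$ has $k \geq 1$ linearly independent columns and $M = (C^TC)^{-1}$, then $\tr M \geq k^2/(4h(C)^2)$. In particular, $1/M_{ii} \leq 4h(C)^2/k$ for the largest diagonal entry $M_{ii}$.
\end{theorem}

The number $1/M_{ii}$ is the squared distance from column $i$ to the span of the other columns, so this is the approximate dependency described above. It gives Larsen's theorem with the same running time and a deterministic algorithm. As in~\cite{larsen}, operations on real numbers have unit cost. We need only the four arithmetic operations and comparisons.

\begin{theorem}
\label{thm:algo}
For every real $m \times n$ matrix $A$, a coloring $x \in \{-1,+1\}^n$ with
$$
\disctwo(A,x) \leq \sqrt{32(1+\ln n)} \cdot \herdisctwo(A)
$$
can be computed deterministically in $O((m+n)n^2)$ time.
\end{theorem}

The complete proof is in Sections~\ref{sec:bound} and~\ref{sec:algo}, and it relies on no outside result. Although the algorithm does not need them, the earlier lower bounds also follow from Theorem~\ref{thm:trace}, as we show in Section~\ref{sec:eigen}.

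\begin{corollary}
\label{cor:eigen}
If $A$ is $m \times n$, the eigenvalues of $A^TA$ are $\lambda_1 \geq \cdots \geq \lambda_n$, and $1 \leq k \leq n$, then
$$
\herdisctwo(A) \geq \frac{k}{2e\sqrt{mn}} (\lambda_1 \cdots \lambda_k)^{1/2k}.
$$
\end{corollary}

Several of our ingredients are borrowed. Lemma~\ref{lem:contract} is a special case of the contraction principle of Ledoux and Talagrand~\cite[Theorem 4.12]{LT}, and we include its standard proof. The Cauchy-Schwarz step that follows it is the usual bound on the Rademacher complexity of linear functions~\cite{BM}. Related mean width estimates were used for partial coloring by Eldan and Singh~\cite{ES}. Our step direction is the least-squares direction of the Gram-Schmidt walk of Bansal et al.~\cite{BDGL}, except that we choose the pivot greedily in every step, and the sign is chosen as in~\cite{larsen}. Appending a multiple of the identity appears in Harshaw et al.~\cite{HSSZ}, and Carrell et al.~\cite{CGSDM} implement the Gram-Schmidt walk by updating an inverse. What we contribute is Theorem~\ref{thm:trace} and the observation that, with the greedy pivot, it bounds the cost of each step separately.

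\section{An Inverse Trace Bound for Hereditary Discrepancy}
\label{sec:bound}
Hereditary discrepancy lets us prescribe the support of a low discrepancy vector, but not its signs. The following lemma shows that this is enough to correlate with a random sign vector. Throughout the section, $\eps$ is uniform in $\{-1,+1\}^k$.

\begin{lemma}[Contraction~\cite{LT}]
\label{lem:contract}
Every finite non-empty set $Y \subset \R^k$ satisfies
$$
\E \max_{y \in Y} \sum_{i=1}^k \eps_i |y_i| \ \leq \ \E \max_{y \in Y} \sum_{i=1}^k \eps_i y_i .
$$
\end{lemma}

\begin{proof}
We remove the absolute values one at a time. To remove the $j$'th, fix all signs except $\eps_j$ and let $f(y)$ be the sum of the other $k-1$ terms in their current form. Let $a \in Y$ maximize $f(y)+|y_j|$ and let $b \in Y$ maximize $f(y)-|y_j|$. The two maxima add up to
$$
f(a)+f(b)+|a_j|-|b_j| \ \leq \ f(a)+f(b)+|a_j-b_j| \ \leq \ \max_{y \in Y}\,(f(y)+y_j) + \max_{y \in Y}\,(f(y)-y_j).
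$$
For the last step, use $a$ in the first maximum and $b$ in the second if $a_j \geq b_j$, and swap them otherwise. Thus replacing $|y_j|$ by $y_j$ does not decrease the average over $\eps_j$.
\end{proof}

\begin{customthm}{\ref{thm:trace}}
If $C$ has $k \geq 1$ linearly independent columns and $M = (C^TC)^{-1}$, then $\tr M \geq k^2/(4h(C)^2)$. In particular, $1/M_{ii} \leq 4h(C)^2/k$ for the largest diagonal entry $M_{ii}$.
\end{customthm}

\begin{proof}
Let $Y = \{y \in \{-1,0,1\}^k : \|Cy\|_2 \leq h(C)\}$. By the definition of $h$, every subset of $[k]$ is the support of some $y \in Y$. The subset $\{i : \eps_i = 1\}$ has expected size $k/2$, so
$$
\frac{k}{2} \ \leq \ \E \max_{y \in Y} \sum_{i=1}^k \eps_i |y_i| \ \leq \ \E \max_{y \in Y} \langle \eps, y \rangle \ = \ \E \max_{y \in Y} \langle CM\eps, Cy \rangle \ \leq \ h(C) \cdot \E \|CM\eps\|_2 .
$$
Finally, $(\E\|CM\eps\|_2)^2 \leq \E \|CM\eps\|_2^2 = \E[\eps^T M \eps] = \tr M$.
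\end{proof}

\section{Greedy Coloring with Hereditary $\ell_2$ Guarantees}
\label{sec:algo}
We now turn Theorem~\ref{thm:trace} into an algorithm.

\begin{customthm}{\ref{thm:algo}}
For every real $m \times n$ matrix $A$, a coloring $x \in \{-1,+1\}^n$ with
$$
\disctwo(A,x) \leq \sqrt{32(1+\ln n)} \cdot \herdisctwo(A)
$$
can be computed deterministically in $O((m+n)n^2)$ time.
\end{customthm}

We first treat a matrix $B$ with $n$ linearly independent columns, and then reduce the general case to this one.

\subsection{Independent Columns}
The algorithm keeps a fractional coloring $x$, a set $S$ of undecided coordinates, and the inverse Gram matrix $M$ of the columns in $S$. We write $e_i$ for the $i$'th standard basis vector.

\paragraph{GreedyColor($B$):}
\begin{enumerate}
\item Set $x \gets 0$, $S \gets [n]$ and $M \gets (B^TB)^{-1}$.
\item For $k = n, n-1, \dots, 1$:
\begin{enumerate}
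\item Pick $i \in S$ maximizing $M_{ii}$ and set $v \gets Me_i/M_{ii}$. If $\langle Bx, Bv \rangle > 0$, negate $v$.
\item Set $x \gets x+tv$ for the largest $t \geq 0$ such that $x + tv \in [-1,1]^n$.
\item Remove from $S$ one index $j$ with $|x_j| = 1$, and set $M \gets M - (Me_j)(Me_j)^T/M_{jj}$.
\end{enumerate}
\item \textbf{Return} $x$.
\end{enumerate}

\paragraph{Correctness.}
Let $G = B^TB$. The loop maintains two invariants:
\begin{enumerate}
\item[(i)] $x \in [-1,1]^n$, and $|x_j| = 1$ for all $j \notin S$.
\item[(ii)] $M$ equals $(B_S^TB_S)^{-1}$ on $S \times S$ and is zero elsewhere.
\end{enumerate}
Both hold initially. By (ii), the diagonal of $M$ is positive on $S$, and $v$ is supported on $S$ with $|v_i| = 1$. Hence step (b) changes only coordinates in $S$, and since $t$ is maximal, one of them ends at $\pm 1$. So the index $j$ in step (c) exists and (i) is preserved. The updated matrix $M'$ is zero in row and column $j$, and in all rows and columns outside $S$. For $p,q \in S \setminus \{j\}$, invariant (ii) gives $(GM)_{pj} = 0$, so
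$$
(GM')_{pq} = (GM)_{pq} - (GM)_{pj}M_{jq}/M_{jj} = (GM)_{pq} = I_{pq}.
$$
Thus (ii) is preserved as well. At the end $S$ is empty, so $x \in \{-1,+1\}^n$.

Now consider the iteration with $|S| = k$. By (ii), the vectors $GMe_i$ and $e_i$ agree on $S$, which contains the support of $Me_i$. Applying Theorem~\ref{thm:trace} to $B_S$, we get
$$
\|Bv\|_2^2 = \frac{\langle Me_i, GMe_i \rangle}{M_{ii}^2} = \frac{1}{M_{ii}} \leq \frac{4h(B)^2}{k}.
$$
Coordinate $i$ moves by $t$ within $[-1,1]$, so $t \leq 2$. Since $\langle Bx,Bv \rangle \leq 0$,
$$
\|B(x+tv)\|_2^2 - \|Bx\|_2^2 = 2t\langle Bx,Bv \rangle + t^2\|Bv\|_2^2 \leq \frac{16h(B)^2}{k}.
$$
Summing over $k$, the returned coloring satisfies
\begin{equation}
\label{eq:sum}
\|Bx\|_2^2 \leq 16(1+\ln n)\, h(B)^2 .
\end{equation}

\paragraph{Running Time.}
Let $B$ have $r \geq n$ rows. Forming and inverting $B^TB$ takes $O(rn^2)$ time. Each of the $n$ iterations computes two matrix-vector products and one rank-one update, in $O(rn)$ time. The total is $O(rn^2)$.

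\subsection{The Final Algorithm}
If $A = 0$, any coloring will do. Otherwise, let $\delta = \max_{i,j}|a_{i,j}|/n$, and let $B$ be $A$ with the $n$ rows of $\delta I$ appended. The columns of $B$ are independent, and
$$
\|By\|_2^2 = \|Ay\|_2^2 + \delta^2\|y\|_2^2 \qquad \text{for all } y \in \R^n.
$$
Taking $T$ to be a single column in the definition of $h$ shows that $h(A) \geq n\delta$. Hence $h(B)^2 \leq h(A)^2 + n\delta^2 \leq 2h(A)^2$. By~\eqref{eq:sum}, \textbf{GreedyColor}($B$) returns, in $O((m+n)n^2)$ time, a coloring $x$ with
$$
\|Ax\|_2^2 \leq \|Bx\|_2^2 \leq 32(1+\ln n)\, h(A)^2 .
$$
Dividing by $m$ and taking square roots proves Theorem~\ref{thm:algo}. \qed

\section{Recovering the Eigenvalue Bounds}
\label{sec:eigen}
This section is not needed for Theorem~\ref{thm:algo}. It shows that Theorem~\ref{thm:trace} also implies the inequalities it replaced.

\begin{customcor}{\ref{cor:eigen}}
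If $A$ is $m \times n$, the eigenvalues of $A^TA$ are $\lambda_1 \geq \cdots \geq \lambda_n$, and $1 \leq k \leq n$, then
$$
\herdisctwo(A) \geq \frac{k}{2e\sqrt{mn}} (\lambda_1 \cdots \lambda_k)^{1/2k}.
$$
\end{customcor}

\begin{proof}
Write $h = h(A)$ and $D(S) = \det(A_S^TA_S)$, with $D(\emptyset) = 1$. If $S$ is non-empty and $D(S) \neq 0$, then by Cramer's rule the diagonal entries of $(A_S^TA_S)^{-1}$ are $D(S \setminus \{i\})/D(S)$. Theorem~\ref{thm:trace} therefore gives an $i \in S$ with $D(S) \leq (4h^2/|S|)\, D(S \setminus \{i\})$. By induction, $D(S) \leq (4h^2)^{|S|}/|S|!$ for every $S$.

We finish as in~\cite{larsen}. The $k$'th elementary symmetric function of the eigenvalues equals the sum of the $k \times k$ principal minors. Using $\binom{n}{k} \leq n^k/k!$ and $k! \geq (k/e)^k$,
$$
\lambda_1 \cdots \lambda_k \ \leq \ \sum_{|S|=k} D(S) \ \leq \ \binom{n}{k}\frac{(4h^2)^k}{k!} \ \leq \ \left(\frac{4e^2nh^2}{k^2}\right)^k .
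$$
Substituting $h = \sqrt{m} \cdot \herdisctwo(A)$ gives the claim.
\end{proof}

The first inequality of Theorem~\ref{thm:larsen} follows by taking $k = n$, as $2e < \sqrt{8\pi e}$. The other two follow from $\lambda_1 \cdots \lambda_k \geq \lambda_k^k$ and $\herdisc(A) \geq \herdisctwo(A)$.

\begin{thebibliography}{99}

\bibitem{bansal}
N.~Bansal.
Constructive algorithms for discrepancy minimization.
In \emph{FOCS}, 2010.

\bibitem{BDGL}
N.~Bansal, D.~Dadush, S.~Garg, and S.~Lovett.
The Gram-Schmidt walk: A cure for the Banaszczyk blues.
In \emph{STOC}, 2018. arXiv:1708.01079.

\bibitem{BN}
N.~Bansal and A.~Nikolov.
\emph{Discrepancy Theory: An Algorithmic and Geometric Perspective}.
arXiv:2608.00140, 2026.

\bibitem{BM}
P.~L. Bartlett and S.~Mendelson.
Rademacher and Gaussian complexities: Risk bounds and structural results.
\emph{Journal of Machine Learning Research}, 3:463--482, 2002.

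\bibitem{BF}
J.~Beck and T.~Fiala.
``Integer-making'' theorems.
\emph{Discrete Applied Mathematics}, 3(1):1--8, 1981.

\bibitem{CGSDM}
A.~M. Carrell, A.~Gong, A.~Shetty, R.~Dwivedi, and L.~Mackey.
Low-rank thinning.
arXiv:2502.12063, 2025.

\bibitem{CNN}
M.~Charikar, A.~Newman, and A.~Nikolov.
Tight hardness results for minimizing discrepancy.
In \emph{SODA}, 2011.

\bibitem{CL}
B.~Chazelle and A.~Lvov.
A trace bound for the hereditary discrepancy.
In \emph{SCG}, 2000.

\bibitem{DNTT}
D.~Dadush, A.~Nikolov, K.~Talwar, and N.~Tomczak-Jaegermann.
Balancing vectors in any norm.
In \emph{FOCS}, 2018.

\bibitem{ES}
R.~Eldan and M.~Singh.
Efficient algorithms for discrepancy minimization in convex sets.
\emph{Random Structures \& Algorithms}, 2018. arXiv:1409.2913.

\bibitem{HSSZ}
C.~Harshaw, F.~S\"avje, D.~Spielman, and P.~Zhang.
Balancing covariates in randomized experiments with the Gram-Schmidt walk design.
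arXiv:1911.03071, 2019.

\bibitem{larsen}
K.~G. Larsen.
Constructive discrepancy minimization with hereditary L2 guarantees.
In \emph{STACS}, pages 48:1--48:13, 2019. arXiv:1711.02860.

\bibitem{larsenFast}
K.~G. Larsen.
Fast discrepancy minimization with hereditary guarantees.
In \emph{SODA}, 2023. arXiv:2207.03268.

\bibitem{LT}
M.~Ledoux and M.~Talagrand.
\emph{Probability in Banach Spaces}.
Springer, 1991.

\bibitem{LSV}
L.~Lov\'asz, J.~Spencer, and K.~Vesztergombi.
Discrepancy of set-systems and matrices.
\emph{European Journal of Combinatorics}, 7(2):151--160, 1986.

\bibitem{MNT}
J.~Matou\v{s}ek, A.~Nikolov, and K.~Talwar.
Factorization norms and hereditary discrepancy.
arXiv:1408.1376, 2014.

\end{thebibliography}

\end{document}
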